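\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sing}{\operatorname{sing}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\title{Type I singularities in cohomogeneity one Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a complete cohomogeneity one Ricci flow on $(0,T)$ with bounded curvature and no singular orbits satisfies $|\Rm|\le C(n)/\min\{t,T-t\}$. There is no further restriction on the symmetry group or the initial metric. In particular, all finite-time singularities of these flows are of Type I. For closed manifolds whose orbit space is a circle, we show that each singularity is modelled on the product of a compact homogeneous Einstein manifold and a Euclidean space. As an application, every $SU(2)$-invariant metric on $\Sph^1\times\Sph^3$ develops a singularity modelled on the round cylinder. When singular orbits are present, we show that a flow which is Type I near these orbits is Type I everywhere.
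\end{abstract}

\tableofcontents

\section{Introduction}

A basic question about a Ricci flow which becomes singular at a finite time $T$ is how quickly its curvature grows. The singularity is of \textit{Type I} if $(T-t)|\Rm|$ remains bounded, and of \textit{Type II} otherwise \cite{Hamilton}. Type I singularities are modelled on smooth shrinking solitons \cite{Naber,EMT}. However, it is usually hard to tell from the initial metric which type will occur, or which soliton will appear.

For homogeneous flows both questions have been answered. B\"ohm \cite{Bohm} proved that their finite-time singularities are of Type I, and that the models are, up to covering, products of a compact Einstein manifold and a Euclidean space. B\"ohm, Lafuente and Simon \cite{BLS} later obtained curvature estimates whose constants depend only on the dimension.

The next case is that of \textit{cohomogeneity one}, where the generic orbits of the symmetry group are hypersurfaces. Type II singularities can now occur, as the examples of Gu--Zhu \cite{GuZhu} and Appleton \cite{Appleton} show. In these examples the curvature concentrates at a \textit{singular orbit}, that is, an orbit of codimension at least two. This leaves the problem of describing the singularities which form along the hypersurface orbits.

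This problem has been studied for particular orbits and initial metrics, mainly by applying the maximum principle to the components of the metric. Rotationally symmetric neckpinches were constructed in \cite{Simon,AngenentKnopf}. In \cite{IKS}, Isenberg, Knopf and \v{S}e\v{s}um considered warped Berger metrics on $\Sph^1\times\Sph^3$. They proved a Type I bound assuming that the Hopf fibres are not stretched and that the initial scalar curvature is not too negative. For nearly round orbits satisfying a gradient bound, they also proved convergence to the round cylinder. They pointed out that metrics with long Hopf fibres might behave in a qualitatively different way. Johar \cite{Johar} treated triaxial metrics, and Isenberg, Knopf, Ma and \v{S}e\v{s}um \cite{IKMS} treated multiply warped products of spheres, in both cases under conditions on the initial data. For abelian and nilpotent orbits there are no finite-time singularities, and the bound $|\Rm|\le C/t$ was proved in increasing generality by Lott--\v{S}e\v{s}um \cite{LottSesum}, Gindi--Streets \cite{GindiStreets} and Wood \cite{Wood}.

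In this paper we determine the type of the singularities, and the form of their models, for arbitrary orbits and arbitrary initial metrics. Our first result carries the Type I and Type III estimates of \cite{BLS} over to cohomogeneity one. The terminology is explained in Section 2.

\begin{thm}[Curvature estimate]\label{main}
For each $n\ge2$ there is a constant $C(n)<\infty$ with the following property. If $(M^n,(g_t)_{t\in(a,b)})$, $-\infty\le a<b\le\infty$, is a complete cohomogeneity one Ricci flow with bounded curvature and without singular orbits, then
\[
|\Rm|(x,t)\le\frac{C(n)}{\min\{t-a,\,b-t\}}\qquad\text{for all }(x,t)\in M\times(a,b).
\]
\end{thm}

Thus finite-time singularities and ancient solutions are of Type I, immortal solutions are of Type III, and eternal solutions are flat. The group need not be compact or unimodular, the metrics need not be diagonal, and the flow may be arbitrarily collapsed. It is enough for the symmetry to be present on the universal cover.

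The proof does not use the reduced system of equations for the metric. It rests on an analogue of Fujita's theorem \cite{Fujita} that every positive solution of $\partial_tv=\partial_x^2v+v^2$ on the real line blows up, however small it is initially. The scalar curvature satisfies $(\partial_t-\Delta)R\ge\frac2nR^2$, and if it is positive at one point, then by symmetry it is uniformly positive on a slab around the orbit of that point. Far from singular orbits, this slab has a large region on either side. We show that diffusion over a time $\tau$ can then dilute the scalar curvature of the slab only by a factor of order $\tau^{-1/2}$, whereas survival of the flow requires a factor of order $\tau^{-1}$. A long-lived flow is therefore almost scalar-flat, and we deduce from the geometry of the orbits that it is almost flat.

Our second result identifies the singularity models. We call $p$ a \textit{singular point} if the curvature is unbounded on every neighbourhood of $p$ as $t\nearrow T$.

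\begin{thm}[Singularity models]\label{models}
Let $(M^n,(g_t)_{t\in[0,T)})$, $T<\infty$, be a maximal cohomogeneity one Ricci flow on a closed manifold whose orbit space is a circle. For any singular point $p$ and any sequence $\tau_i\searrow0$, a subsequence of $(M,\tau_i^{-1}g_{T+\tau_it},p)$ converges smoothly to
\[
\big(E\times\R^k,\ |t|g_E+g_{\R^k}\big),\qquad t<0,
\]
where $1\le k\le n-2$ and $(E,g_E)$ is a compact homogeneous manifold with $\Ric=\frac12g_E$. The orbit through $p$ converges to a totally geodesic hypersurface $E\times\R^{k-1}$.
\end{thm}

If a closed cohomogeneity one manifold has no singular orbits, then either it or a double cover has a circle as its orbit space, so Theorem \ref{models} describes all such flows. In the setting of \cite{IKS,Johar}, it gives the singularity type and the model with no assumption on the initial metric.

\begin{cor}[$SU(2)$-invariant flows]\label{su2}
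Let $g_0$ be any metric on $\Sph^1\times\Sph^3$ which is invariant under left multiplication by $SU(2)$ on the second factor. Then the Ricci flow starting at $g_0$ develops a Type I singularity at a finite time $T$. At every singular point, the flows $\tau^{-1}g_{T+\tau t}$ converge as $\tau\searrow0$ to the round shrinking cylinder $\R\times\Sph^3$.
\end{cor}

Our last result says that, in general, the singular orbits are the only possible source of Type II behaviour. For rotationally invariant flows on the sphere, a reduction of the blowup rate to the poles was obtained by Buttsworth, Hallgren and Zhang \cite[Lemma 12.1]{BHZ} from the classification of rotationally invariant $\kappa$-solutions. Our argument needs no such classification.

\begin{thm}[Localisation at singular orbits]\label{local}
Let $(M^n,(g_t)_{t\in[0,T)})$, $T<\infty$, be a complete cohomogeneity one Ricci flow with bounded curvature, and let $B,\eta>0$. Suppose that $(T-t)|\Rm|(x,t)\le B$ whenever the $g_t$-distance from $x$ to a singular orbit is at most $\eta\sqrt{T-t}$. Then
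\[
|\Rm|(x,t)\le\frac{C(n)(1+\eta^{-2}+B)}{\min\{t,\,T-t\}}\qquad\text{for all }(x,t)\in M\times(0,T).
\]
\end{thm}

The proofs consist of the following three arguments:
\begin{itemize}
\item in Section 3, we bound the lifespan of a Ricci flow in terms of the scalar curvature on a separating slab of any width, using a variant of the Bakry--Ledoux proof of Gaussian isoperimetry \cite{BakryLedoux};
\item in Section 4, we pass from the scalar curvature to the full curvature tensor, using the Riccati equation, Simons' identity and the gap theorem of \cite{BLS}; and
\item in Section 5, we classify the relevant shrinking solitons by a Sturm comparison which does not involve the Lie algebra of the symmetry group.
\end{itemize}
Neither hypothesis on the action in Theorem \ref{main} can be dropped. The cigar soliton, the Bryant soliton and the Eguchi--Hanson metric give nonflat eternal flows of cohomogeneity one with a single singular orbit. The product of the cigar and a line is a nonflat eternal flow with a free action of cohomogeneity two.

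\section{Preliminaries and notation}

In this section we fix our conventions, describe the geometry of the orbits, and state the results that we use from the literature.

\subsection{Conventions}

Manifolds are connected and have no boundary. A Ricci flow $\partial_tg_t=-2\Ric$ is \textit{complete} if each $g_t$ is complete, and it has \textit{bounded curvature} if $|\Rm|$ is bounded on each compact time interval. We write $d_t$ and $B_t(x,r)$ for the distance and the balls of $g_t$, and we set $\Box:=\partial_t-\Delta_{g_t}$. The scalar curvature satisfies
\begin{equation}\label{scalar}
\Box R=2|\Ric|^2\ge\tfrac2nR^2 .
\end{equation}
Consequently, $R\ge-\frac{n}{2(t-a)}$ on a complete flow with bounded curvature which starts at time $a$. If $\Box u=0$, then Bochner's formula gives
\begin{equation}\label{bochner}
\Box|\nabla u|^2=-2|\nabla^2u|^2 .
\end{equation}

\subsection{Cohomogeneity one metrics}

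\begin{defin}
A Ricci flow $(M,(g_t))$ has cohomogeneity one if a connected Lie group $G$ acts smoothly and properly on $M$, by isometries of every $g_t$, and has an orbit of codimension one. We write $M_{\sing}$ for the union of the orbits of codimension at least two.
\end{defin}

We recall the standard structure theory of these actions \cite{Mostert,BerardBergery}. The orbit space is a one-dimensional manifold, possibly with boundary. A connected covering group of $G$ acts properly on the universal cover of $M$, and its orbits are the components of the preimages of the $G$-orbits.

Suppose that $M$ is simply connected, and fix a complete invariant metric. Every orbit $\Sigma$ of codimension one then separates $M$. The signed distance $s$ from $\Sigma$ identifies $M/G$ with a closed, possibly unbounded, interval whose finite endpoints correspond to the singular orbits. Away from $M_{\sing}$ the function $s$ is smooth, and the integral curves of $\nu:=\nabla s$ are unit speed geodesics, which we call \textit{normal geodesics}. If instead $M/G$ is a circle of length $\ell$, then the same description is valid on $\{|s|<\ell/2\}$.

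Let $L:=\nabla\nu$ be the shape operator of the orbits, let $H:=\tr L=\Delta s$, and let $\mathcal R:=\Rm(\cdot,\nu)\nu$. A prime denotes covariant differentiation in the direction $\nu$. The Riccati equation and its trace are
\begin{equation}\label{riccati}
L'+L^2+\mathcal R=0,\qquad H'+|L|^2+\Ric(\nu,\nu)=0,
\end{equation}
and the Gauss equation gives
\begin{equation}\label{gauss}
\Rm^\Sigma=\Rm|_{T\Sigma}+L*L,\qquad \Ric^\Sigma=\Ric|_{T\Sigma}-\mathcal R+HL-L^2 .
\end{equation}
Invariant functions such as $R$, $|\Ric|$, $H$ and $|L|$ depend only on $s$.

\begin{lem}\label{orbits}
The following statements hold.
\begin{enumerate}[(i)]
\item If $|\Rm|\le K$, and a normal geodesic is defined for $|s|<D$ inside the region where $s$ is smooth, then $|L|\le2\sqrt{nK}$ for $|s|<D-K^{-1/2}$.
\item If $L$ is a $C^1$ map from $\R$ to the symmetric $(n-1)\times(n-1)$ matrices with $(\tr L)'+|L|^2\le0$, then $L\equiv0$.
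\item On every orbit $\Sigma$ of codimension one,
$|\nabla^\Sigma L|^2\le C(n)|L|\big(|\nabla\Rm|+|\Rm||L|+|L|^3\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Rescale so that $K=1$. For a parallel unit vector $e\perp\nu$, the function $l:=\langle Le,e\rangle$ satisfies $l'\le1-l^2$ by \eqref{riccati}. Hence $l'\le-\frac34l^2$ wherever $|l|\ge2$. A value $l\le-2$ would force $l$ to blow up within distance $\frac23$ in the forward direction, and a value $l\ge2$ would do the same in the backward direction. So the eigenvalues of $L$ lie in $(-2,2)$ for $|s|<D-1$.

(ii) The trace $H$ satisfies $H'\le-H^2/(n-1)$ on all of $\R$. The same blowup argument gives $H\equiv0$, and then $|L|^2\le0$.

(iii) Simons' identity (see \cite[Lemma 2.1]{Huisken}) has the form
\[
\Delta^\Sigma L=(\nabla^\Sigma)^2H+\nabla\Rm*\nu+\Rm*L+L*L*L .
\]
Since $H$ and $|L|$ are constant on $\Sigma$, the first term on the right vanishes, and $|\nabla^\Sigma L|^2=-\langle L,\Delta^\Sigma L\rangle$.
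\end{proof}

\subsection{Homogeneous spaces and shrinking solitons}

We apply the following gap theorem to the orbits.

\begin{thm}[B\"ohm--Lafuente--Simon {\cite[Theorem 4]{BLS}}]\label{gap}
For each $m$ there is $C(m)<\infty$ such that every homogeneous Riemannian manifold of dimension $m$ satisfies $|\Rm|\le C(m)|\Ric|$.
\end{thm}

A \textit{shrinking soliton} is a complete manifold $(N,g)$ with a function $f$ such that $\Ric+\nabla^2f=\frac12g$. It satisfies the standard identity
\begin{equation}\label{soliton}
\Delta f-|\nabla f|^2+f=\text{constant}.
\end{equation}
The potential $f$ grows quadratically at infinity \cite{CaoZhou}, so it attains its minimum.

\begin{thm}[Enders--M\"uller--Topping \cite{EMT}]\label{emt}
Let $(M,(g_t)_{t\in[0,T)})$ be a closed Ricci flow with a Type I singularity at time $T$, let $p$ be a singular point, and let $\tau_i\searrow0$. Then a subsequence of $(M,\tau_i^{-1}g_{T+\tau_it},p)$ converges in the smooth pointed Cheeger--Gromov sense to the self-similar Ricci flow, defined for $t<0$, of a nonflat shrinking soliton.
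\end{thm}

\section{Scalar curvature on a separating slab}

In this section we prove the lifespan estimate, Proposition \ref{lifespan}. No symmetry is needed. Throughout, $(M^n,(g_t)_{t\in[0,\tau]})$ is a complete Ricci flow with
\begin{equation}\label{standing}
|\Rm|\le K,\qquad R\ge-\frac{n}{4\tau}.
\end{equation}

\subsection{Comparison with subsolutions}

For $p\in M$, define
\[
\beta_p(x,t):=\sqrt{1+d_t^2(p,x)}+n(K+1)t .
\]

\begin{lem}\label{maxprinciple}
Let $v$ be smooth and bounded above on $M\times[0,\tau]$, with $\Box v\le0$. If $\lambda\ge0$ and $v\le\lambda\beta_p$ at time $0$, then $v\le\lambda\beta_p$ on $M\times[0,\tau]$.
\end{lem}

\begin{proof}
Write $d=d_t(p,\cdot)$, $\rho=\sqrt{1+d^2}$ and $r=\min\{1,d\}$. As $\Ric\le(n-1)K$, Perelman's distance estimate \cite[Lemma 8.3(a)]{Perelman} gives $\Box d\ge-(n-1)(\frac23Kr+r^{-1})$ in the barrier sense away from $p$. Since $d/\rho\le r$, we obtain
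\[
\Box\rho=\frac d\rho\,\Box d-\frac1{\rho^3}\ge-(n-1)(K+1)-1 .
\]
This bound also holds at $p$, near which $\rho$ is smooth. Hence $\Box\beta_p\ge0$ in the barrier sense. For $\epsilon>0$, the function $v-\lambda\beta_p-\epsilon(\beta_p+t)$ is a strict subsolution which tends to $-\infty$ at spatial infinity. It therefore attains its maximum at time $0$. Now let $\epsilon\searrow0$.
\end{proof}

The next lemma uses the quadratic term in \eqref{scalar}. It is a maximum principle version of the bound $\int R\,d\nu\le\frac n{2\tau}$ for conjugate heat kernel measures \cite{Bamler}, and the auxiliary function in its proof is also used by Peachey \cite{Peachey}.

\begin{lem}\label{fujita}
Let $v$ be smooth and bounded above on $M\times[0,\tau]$, with $\Box v\le0$ and $v(\cdot,0)\le R(\cdot,0)$. Then $v(\cdot,\tau)\le\frac n{2\tau}$.
\end{lem}

\begin{proof}
By \eqref{standing} we have $q:=1+\frac{2t}nR\ge\frac12$. The function $Z:=R/q$ is therefore smooth and bounded, and
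\[
\Box Z=\frac{\Box R-\frac2nR^2}{q^2}+\frac{4t|\nabla R|^2}{nq^3}\ge0 .
\]
Lemma \ref{maxprinciple} with $\lambda=0$ gives $v\le Z$. Finally, $Z=\frac n{2t}(1-q^{-1})<\frac n{2t}$ for $t>0$.
\end{proof}

The subsolution that we need is a variant of the one introduced by Bakry and Ledoux \cite{BakryLedoux}, with the sine function in place of the Gaussian isoperimetric profile. Their argument was adapted to the Ricci flow by Koirala \cite{Koirala}.

\begin{lem}\label{subsolution}
If $\Box u=0$ and $\epsilon>0$, then
\[
\Psi_\epsilon:=\sqrt{\epsilon^2+\sin^2u+2(\tau-t)|\nabla u|^2}
\]
satisfies $\Box\Psi_\epsilon\le0$ on $M\times[0,\tau]$.
\end{lem}

\begin{proof}
Using \eqref{bochner}, we compute
\begin{align*}
\Box\Psi_\epsilon^2&=-2\cos(2u)|\nabla u|^2-2|\nabla u|^2-4(\tau-t)|\nabla^2u|^2\\
&=-4\cos^2u\,|\nabla u|^2-4(\tau-t)|\nabla^2u|^2 .
\end{align*}
We also have $\Psi_\epsilon\nabla\Psi_\epsilon=\sin u\cos u\,\nabla u+2(\tau-t)\nabla_{\nabla u}\nabla u$, so the Cauchy--Schwarz inequality gives
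\[
|\nabla\Psi_\epsilon|^2\le\cos^2u\,|\nabla u|^2+2(\tau-t)|\nabla^2u|^2 .
\]
Thus $2\Psi_\epsilon\Box\Psi_\epsilon=\Box\Psi_\epsilon^2+2|\nabla\Psi_\epsilon|^2\le0$.
\end{proof}

\subsection{The lifespan estimate}

\begin{prop}\label{lifespan}
Assume \eqref{standing}, and set $D:=3(1+n(K+1)\tau)$. Let $A,\delta>0$, and suppose that $u_0:M\to[0,\pi]$ is a smooth function such that
\begin{enumerate}[(i)]
\item $|\nabla u_0|_{g_0}\le A$;
\item $u_0=0$ on a ball $B_0(p_-,D)$, and $u_0=\pi$ on a ball $B_0(p_+,D)$;
\item $R(\cdot,0)\ge\delta$ on the set $W:=\{0<u_0<\pi\}$.
\end{enumerate}
Then
\begin{equation}\label{lifespanbound}
\delta\le\frac n\tau\sqrt{1+2A^2\tau}.
\end{equation}
\end{prop}

\begin{proof}
By solving Dirichlet problems on an exhaustion of $M$, we obtain a smooth solution $u:M\times[0,\tau]\to[0,\pi]$ of $\Box u=0$ with initial value $u_0$. Its gradient is bounded by (i) and the usual Bernstein estimate. (Apply the maximum principle to $\phi^2|\nabla u|^2+Cu^2$, where $\phi$ is a fixed nonincreasing cutoff function of $\beta_p$ and $p$ is arbitrary.)

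By (ii), we have $u\le\frac\pi D\beta_{p_-}$ and $\pi-u\le\frac\pi D\beta_{p_+}$ at time $0$. Lemma \ref{maxprinciple} gives $u(p_-,\tau)\le\frac\pi3$ and $u(p_+,\tau)\ge\frac{2\pi}3$. Since $M$ is connected, there is a point $x$ with $u(x,\tau)=\frac\pi2$.

Set $\Theta:=\sqrt{1+2A^2\tau}$. By Lemma \ref{subsolution},
\[
v:=\frac\delta\Theta(\Psi_\epsilon-\epsilon)-\frac n{4\tau}
\]
is a bounded subsolution. We check that $v\le R$ at time $0$. On $W$ we have $\Psi_\epsilon-\epsilon\le\Theta$, so $v\le\delta\le R$. At a point outside $W$, the function $u_0$ takes one of its extreme values $0$ and $\pi$, so $\sin u_0$ and $\nabla u_0$ both vanish. There $v=-\frac n{4\tau}\le R$.

Lemma \ref{fujita} now applies. As $\Psi_\epsilon(x,\tau)\ge1$, it yields
\[
\frac\delta\Theta(1-\epsilon)-\frac n{4\tau}\le\frac n{2\tau},
\]
and \eqref{lifespanbound} follows on letting $\epsilon\searrow0$.
\end{proof}

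The neck estimate \cite[Lemma 3.1]{Peachey} is proved by a similar comparison with a different subsolution. It bounds the lifespan when the scalar curvature of a neck times the square of its length exceeds $16n$. In our application this product may be arbitrarily small, so it is essential that the right side of \eqref{lifespanbound} tends to zero as $\tau\to\infty$ for every fixed $A$.

\section{Bounding the curvature}

In this section we prove Theorems \ref{main} and \ref{local}. We first show that a long-lived flow can have a definite amount of curvature only near a singular orbit. Both theorems then follow by point selection.

\subsection{Regions far from the singular orbits}

\begin{prop}\label{key}
There is $\Lambda=\Lambda(n)<\infty$ with the following property. Let $(M^n,(g_t)_{t\in[-\Lambda,\Lambda]})$ be a complete cohomogeneity one Ricci flow with $|\Rm|\le4$, and suppose that $|\Rm|(x,0)=1$. Then $M_{\sing}$ is nonempty and $d_0(x,M_{\sing})\le\Lambda$.
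\end{prop}

\begin{proof}
Suppose not. Then there are $\Lambda_i\to\infty$ and flows $(M_i,(g^i_t)_{t\in[-\Lambda_i,\Lambda_i]},x_i)$ satisfying the hypotheses, with
\begin{equation}\label{far}
d_0(x_i,(M_i)_{\sing})>\Lambda_i ,
\end{equation}
where the distance to the empty set is infinite. Passing to universal covers, we may assume that each $M_i$ is simply connected. Shi's estimates \cite{Shi} bound all space and time derivatives of the curvature on $M_i\times[-1,1]$, uniformly in $i$. The metrics $g^i_t$ with $|t|\le1$ are uniformly equivalent, and
\begin{equation}\label{lower}
R\ge-\frac{n}{2(\Lambda_i-1)}\qquad\text{on }M_i\times[-1,\Lambda_i].
\end{equation}
We will show that $|\Rm|(x_i,0)\to0$. We only take limits of functions of one variable, so no bound on the injectivity radius is required.

\medskip
\noindent\textbf{Step 1: If $d_0(x_i,y_i)$ is bounded and $|t_i|\le1$, then $R(y_i,t_i)\to0$.}
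Otherwise, by \eqref{lower}, there is $\delta>0$ such that $R(y_i,t_i)\ge2\delta$ along a subsequence. The bound on $\nabla R$ gives $r>0$, independent of $i$, such that $R(\cdot,t_i)\ge\delta$ on $B_{t_i}(y_i,r)$. Let $s_i$ be the signed $g^i_{t_i}$-distance from the orbit of $y_i$. Every orbit in $\{|s_i|<r\}$ meets this ball, so
\[
R(\cdot,t_i)\ge\delta\qquad\text{on }\{|s_i|<r\}.
\]
Fix a smooth function $\chi:\R\to[0,\pi]$ which equals $0$ on $(-\infty,-r]$ and $\pi$ on $[r,\infty)$, and put $A:=\sup|\chi'|$. Next fix $\tau$ so large that
\[
\frac n\tau\sqrt{1+2A^2\tau}<\delta ,
\]
and let $D$ be the constant of Proposition \ref{lifespan} for this $\tau$ and $K=4$.

For large $i$, the flow is defined on $[t_i,t_i+\tau]$ and satisfies \eqref{standing} there, by \eqref{lower}. By \eqref{far}, the $g^i_{t_i}$-distance from $y_i$ to the singular orbits tends to infinity. Hence, for large $i$, the function $u_0:=\chi\circ s_i$ is smooth, and there are points $p_\pm$ with $s_i(p_\pm)=\pm(D+r)$. Since $s_i$ is $1$-Lipschitz, all the hypotheses of Proposition \ref{lifespan} hold with $t_i$ as the initial time. Its conclusion contradicts the choice of $\tau$.

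\medskip
\noindent\textbf{Step 2: If $d_0(x_i,y_i)$ is bounded, then $|\Ric|(y_i,0)\to0$.}
Let $e_i$ be any $g^i_0$-unit vectors at $y_i$. By Step 1, the functions
\[
t\mapsto R(y_i,t),\qquad \varrho\mapsto R(\exp_{y_i}(\varrho e_i),0)
\]
tend to zero uniformly on $[-1,1]$. Their derivatives of each order are uniformly bounded, so by interpolation these derivatives also tend to zero. Thus $\partial_tR$ and $\nabla^2R$ tend to zero at $(y_i,0)$, and the assertion follows from \eqref{scalar}.

\medskip
\noindent\textbf{Step 3: At $(x_i,0)$, both $L$ and $\mathcal R$ tend to zero.}
From now on we work at time $0$. Using a parallel orthonormal frame along the normal geodesic through $x_i$, we regard the shape operators as matrix-valued functions $L_i(s)$. By \eqref{far}, they are defined for $|s|<\Lambda_i$. By Lemma \ref{orbits}(i), they are uniformly bounded for $|s|<\Lambda_i-1$. Equation \eqref{riccati} and the bounds on $\Rm$ and $\nabla\Rm$ then bound $L_i'$ and $L_i''$.

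Every subsequence therefore has a further subsequence converging in $C^1_{\mathrm{loc}}(\R)$ to some $L_\infty$. By Step 2 and \eqref{riccati}, we have $(\tr L_\infty)'+|L_\infty|^2=0$, so $L_\infty\equiv0$ by Lemma \ref{orbits}(ii). It follows that $L_i(0)\to0$ and $L_i'(0)\to0$, and hence $\mathcal R=-L_i'(0)-L_i(0)^2\to0$.

\medskip
\noindent\textbf{Step 4: The remaining curvature components tend to zero.}
Let $\Sigma_i$ be the orbit of $x_i$ with its induced metric. Steps 2 and 3 and the second equation in \eqref{gauss} give $|\Ric^{\Sigma_i}|\to0$. As $\Sigma_i$ is homogeneous, Theorem \ref{gap} gives $|\Rm^{\Sigma_i}|\to0$. By the first equation in \eqref{gauss}, the components of $\Rm(x_i,0)$ with four tangential arguments tend to zero.

By Step 3 and Lemma \ref{orbits}(iii), we have $|\nabla^{\Sigma_i}L|\to0$. The Codazzi equation then shows that the components with exactly one normal argument tend to zero. All other components are determined by $\mathcal R$. We conclude that $|\Rm|(x_i,0)\to0$, which contradicts $|\Rm|(x_i,0)=1$.
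\end{proof}

\subsection{The Type I estimate}

We combine Proposition \ref{key} with Hamilton's point selection \cite[Section 16]{Hamilton}.

\begin{lem}\label{selection}
Let $(M^n,(g_t)_{t\in[a',b']})$ be a complete cohomogeneity one Ricci flow with bounded curvature. Define
\[
\theta(t):=\min\{t-a',b'-t\},\qquad S:=\sup_{M\times[a',b']}\theta\,|\Rm| .
\]
If $S\ge4\Lambda$, then there is a point $(x,t_0)$ at which $Q:=|\Rm|(x,t_0)$ satisfies
\[
Q\,\theta(t_0)\ge S/2,\qquad d_{t_0}(x,M_{\sing})\le\Lambda Q^{-1/2}.
\]
\end{lem}

\begin{proof}
Since $S$ is finite, we can choose $(x,t_0)$ satisfying the first inequality. If $|t-t_0|\le\frac12\theta(t_0)$, then $\theta(t)\ge\frac12\theta(t_0)$, so
\[
|\Rm|(\cdot,t)\le\frac{2S}{\theta(t_0)}\le4Q .
\]
Moreover, $\frac12Q\,\theta(t_0)\ge S/4\ge\Lambda$. The second inequality thus follows from Proposition \ref{key}, applied to the flow $Qg_{t_0+t/Q}$.
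\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $M_{\sing}$ is empty, Lemma \ref{selection} shows that $S<4\Lambda$ for every compact interval $[a',b']\subset(a,b)$. Letting $a'\searrow a$ and $b'\nearrow b$ gives the estimate with $C(n)=4\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Take $a'=0$ and $b'<T$, and suppose that $S\ge\max\{4\Lambda,2\Lambda^2\eta^{-2}\}$. The point provided by Lemma \ref{selection} satisfies $Q(T-t_0)\ge S/2$, and hence
\[
d_{t_0}(x,M_{\sing})\le\Lambda\sqrt{2(T-t_0)/S}\le\eta\sqrt{T-t_0}.
\]
The hypothesis then gives $S/2\le Q(T-t_0)\le B$. So in all cases $S\le\max\{4\Lambda,2\Lambda^2\eta^{-2},2B\}$, and it remains to let $b'\nearrow T$.
\end{proof}

\section{Geometry of the singularity models}

In this section we classify the shrinking solitons which can arise from flows without singular orbits, and we deduce Theorem \ref{models} and Corollary \ref{su2}.

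\subsection{Shrinking solitons without singular orbits}

The classification rests on the following Sturm comparison with the function $s$.

\begin{lem}\label{sturm}
Let $\xi,v:\R\to\R$ be smooth functions such that
\[
\sigma:=\xi'-\tfrac12\ge0,\qquad v''-\xi v'+\tfrac12v=\sigma v .
\]
Suppose that $v'$ is bounded, and that $v$ has a zero but does not vanish identically. Then $\sigma\equiv0$.
\end{lem}

\begin{proof}
After a translation, $v(0)=0$, and then $v'(0)\neq0$ by uniqueness for linear equations. The hypotheses are preserved by $v\mapsto-v$ and by the reflection $(\xi(s),v(s))\mapsto(-\xi(-s),v(-s))$. We may therefore assume that $\xi(0)\ge0$ and $v'(0)>0$. In particular, $\xi(s)\ge s/2$ for $s\ge0$. Put
\[
F(s):=\int_0^s\xi,\qquad \omega:=e^{-F}(sv'-v).
\]
Then $\omega(0)=0$, and
\begin{equation}\label{wronskian}
\omega'=e^{-F}v\,\Big(s\sigma+\xi-\frac s2\Big).
\end{equation}
Let $(0,s_*)$ be the maximal interval of this form on which $v>0$. On it we have $\omega'\ge0$, so $\omega\ge0$ and $v/s$ is nondecreasing. This gives $v\ge v'(0)s$, and hence $s_*=\infty$.

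On the other hand, $F\ge s^2/4$ for $s\ge0$, while $sv'-v$ grows at most linearly. Thus $\omega\to0$ as $s\to\infty$. Being nondecreasing, $\omega$ vanishes on $[0,\infty)$. By \eqref{wronskian}, we obtain $\sigma=0$ and $\xi=s/2$ on $[0,\infty)$. In particular $\xi(0)=0$, so the same argument applies after reflection, and gives $\sigma=0$ on $(-\infty,0]$.
\end{proof}

\begin{prop}\label{classification}
Let $(N^n,g,f)$ be a nonflat shrinking soliton with bounded curvature. Let $s:N\to\R$ be a smooth function with $|\nabla s|=1$, and suppose that the isometries preserving $s$ act transitively on each of its level sets. Then $N$ is isometric to $E\times\R^k$, where $1\le k\le n-2$ and $E$ is a compact homogeneous manifold with $\Ric=\frac12g_E$. Moreover, $s$ is an affine function on the factor $\R^k$.
\end{prop}

\begin{proof}
Since $N$ is complete, the flow of $\nabla s$ identifies $N$ with $\R\times s^{-1}(0)$. For each $c$, the function $s-c$ is the signed distance from $s^{-1}(c)$.

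The potential $f$ need not be invariant under isometries, so we first split off a Euclidean factor, as in \cite{PetersenWylie}. Let $k$ be the dimension of the space of functions with vanishing Hessian, modulo constants. These functions give an isometric splitting $N=Y\times\R^k$ in which every function on $Y$ with vanishing Hessian is constant. Every isometry of $N$ is a product of isometries of the two factors. After translating the coordinate $z\in\R^k$, the soliton equation gives
\[
f=f_Y+\tfrac14|z|^2,
\]
where $f_Y$ is a soliton potential on $Y$. If $\iota$ is an isometry of $Y$, then $f_Y\circ\iota-f_Y$ has vanishing Hessian and is therefore constant. Comparing minima shows that this constant is zero. Thus $f_Y$ is invariant under all isometries of $N$, and so $f_Y=\phi(s)$ for a smooth function $\phi:\R\to\R$.

\medskip
\noindent\textbf{Claim:} The function $\phi$ is constant.

\begin{proof}[Proof of the claim]
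Suppose that $\phi'(c)\ne0$ for some $c$. Along $s^{-1}(c)$, the normal $\nabla s=\nabla f_Y/\phi'(c)$ is tangent to $Y$. The translations of $\R^k$ therefore preserve this hypersurface and its two sides, and hence they preserve $s$. So we may regard $s$ as a function on $Y$, and we compute on $Y$.

Put $v:=\phi'$ and $\xi:=v-H$. The soliton equation in the direction $\nu=\nabla s$, together with \eqref{riccati}, gives
\[
v'=\tfrac12-\Ric(\nu,\nu)=\tfrac12+H'+|L|^2 .
\]
Hence $v'$ is bounded and $\xi'=\frac12+|L|^2$. Since $\Delta f_Y=v'+Hv$, the identity \eqref{soliton} says that $v'-\xi v+\phi$ is constant. Differentiating it, we find
\[
v''-\xi v'+\tfrac12v=|L|^2v .
\]
The function $v$ has a zero because $f_Y$ attains its minimum, and $v(c)\neq0$. By Lemma \ref{sturm}, $L\equiv0$. Then $s$ is a nonconstant function on $Y$ with vanishing Hessian, which is a contradiction.
\end{proof}

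By the claim, $E:=Y$ satisfies $\Ric=\frac12g_E$. It is compact by Myers' theorem, and it has dimension at least two because $N$ is not flat. In particular $\Ric\ge0$ on $N$, so \eqref{riccati} and Lemma \ref{orbits}(ii) give $L\equiv0$. Thus $s$ has vanishing Hessian, which means that $k\ge1$ and that $s$ is an affine function on $\R^k$. A group of product isometries acts transitively on the level set $E\times\R^{k-1}$, so $E$ is homogeneous.
\end{proof}

\subsection{Blowup limits}

\begin{proof}[Proof of Theorem \ref{models}]
The singularity is of Type I by Theorem \ref{main}, so Theorem \ref{emt} applies. Let $(N,g,p_\infty)$ be the time $-1$ slice of a resulting limit. It is a nonflat shrinking soliton with bounded curvature. Write $g^i:=\tau_i^{-1}g_{T-\tau_i}$, and let $\varphi_i$ be embeddings of an exhaustion of $N$ into $M$ with $\varphi_i(p_\infty)=p$ and $\varphi_i^*g^i\to g$. We will construct a function $s$ as in Proposition \ref{classification}.

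\medskip
\noindent\textbf{Step 1: The rescaled orbit spaces become arbitrarily long.}
Let $\ell(t)$ be the length of $M/G$ at time $t$. For a fixed invariant function $\psi$, we have $\partial_t|d\psi|^2=2\Ric(\nu,\nu)|d\psi|^2$. The length element of $M/G$ therefore evolves by $\partial_t\,ds=-\Ric(\nu,\nu)\,ds$, and \eqref{riccati} gives
\[
\frac{d\ell}{dt}=\int_{M/G}\big(H'+|L|^2\big)\,ds=\int_{M/G}|L|^2\,ds\ge0 .
\]
Hence the length $\ell_i$ of $M/G$ with respect to $g^i$ is at least $\tau_i^{-1/2}\ell(0)$, and tends to infinity.

\medskip
\noindent\textbf{Step 2: The distance functions converge.}
Let $s_i$ be the signed $g^i$-distance from the orbit of $p$, which is smooth on $\{|s_i|<\ell_i/2\}$. By Lemma \ref{orbits}(i), its Hessian is uniformly bounded on $\{|s_i|<\ell_i/4\}$ for large $i$. On this set $\Delta s_i=H_i(s_i)$, and the derivatives of each order of the mean curvature $H_i$ are uniformly bounded, by \eqref{riccati} and Shi's estimates. Elliptic regularity now shows that a subsequence of $s_i\circ\varphi_i$ converges in $C^\infty_{\mathrm{loc}}(N)$ to a function $s$ with $|\nabla s|=1$ and $s(p_\infty)=0$.

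\medskip
\noindent\textbf{Step 3: The symmetry passes to the limit.}
Suppose that $s(y)=s(z)$. Moving $\varphi_i(z)$ along its normal geodesic by a distance which tends to zero, we reach a point of the form $h_i\varphi_i(y)$ with $h_i\in G$. Each $h_i$ preserves both $g^i$ and $s_i$. By the Arzel\`a--Ascoli theorem, a subsequence of $\varphi_i^{-1}\circ h_i\circ\varphi_i$ converges to an isometry of $N$ which preserves $s$ and sends $y$ to $z$.

\medskip
Proposition \ref{classification} now identifies $N$ with $E\times\R^k$, whose Ricci flow is $|t|g_E+g_{\R^k}$. By Step 2, the orbit of $p$ converges to $s^{-1}(0)=E\times\R^{k-1}$.
\end{proof}

\subsection{Flows with \texorpdfstring{$SU(2)$}{SU(2)} symmetry}

The formation of a singularity follows from a parabolic form of Bochner's argument for Killing fields; compare \cite{Bohm} for the homogeneous case.

\begin{lem}\label{finite}
A closed Ricci flow which is invariant under a nontrivial action of $SU(2)$ becomes singular in finite time.
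\end{lem}

\begin{proof}
The action provides nonzero vector fields $X_1,X_2,X_3$ which are Killing for every $g_t$ and satisfy $[X_1,X_2]=X_3$ and its cyclic permutations. Put $U:=\sum_j|X_j|^2$ and $V:=\sum_j|\nabla X_j|^2$. From
\[
\partial_t|X_j|^2=-2\Ric(X_j,X_j),\qquad \Delta|X_j|^2=2|\nabla X_j|^2-2\Ric(X_j,X_j),
\]
we get $\Box U=-2V$. Furthermore,
\[
|X_3|\le|X_1||\nabla X_2|+|X_2||\nabla X_1|\le\sqrt{UV},
\]
and likewise for $X_1$ and $X_2$. Hence $U\le3UV$, so $\Box U\le-\frac23$ wherever $U>0$. The positive quantity $\max_MU$ therefore decreases at a rate of at least $\frac23$, and the flow cannot exist for all time.
\end{proof}

\begin{proof}[Proof of Corollary \ref{su2}]
The flow remains invariant by uniqueness. It becomes singular at a finite time $T$ by Lemma \ref{finite}, and the singularity is of Type I by Theorem \ref{main}. Let $E\times\R^k$ be a limit at a singular point $p$, as in Theorem \ref{models}. We keep the notation from the proof of that theorem, and arrange that $p_\infty\in E\times\{0\}$. Let $\Sigma\cong\Sph^3$ be the orbit of $p$. The dimension of $E$ is two or three.

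\medskip
\noindent\textbf{Case One:} $\dim E=2$. Choose $g^i$-unit vectors $w_i\in T_pM$ with $\Ric_{g^i}(w_i,w_i)\to\frac12$. Because the action is free, $w_i$ extends to an invariant section of $TM|_\Sigma$. Its length and the value of $\Ric_{g^i}(w_i,w_i)$ are constant along $\Sigma$.

Since $s_i\circ\varphi_i\to s$ smoothly, there are smooth maps $E\to\varphi_i^{-1}(\Sigma)$ converging uniformly to the inclusion of $E\times\{0\}$. Pull $w_i$ back along these maps, and parallel translate it to $E\times\{0\}$ along short geodesics. This produces continuous sections $\widetilde w_i$ of $TN|_{E\times\{0\}}$ with $\Ric_g(\widetilde w_i,\widetilde w_i)\to\frac12$ uniformly. As $\Ric_g=\frac12g_E$, the component of $\widetilde w_i$ tangent to $E$ is nowhere zero for large $i$. This is impossible, since the positively curved closed surface $E$ has positive Euler characteristic.

\medskip
\noindent\textbf{Case Two:} $\dim E=3$. Then $E$ has constant positive sectional curvature, and $s^{-1}(0)=E\times\{0\}$ is compact. For large $i$, the zero set of $s_i\circ\varphi_i$ has a component diffeomorphic to $E$. Its image under $\varphi_i$ is open and closed in $\Sigma$, so it is all of $\Sigma$. Thus $E$ is the round three-sphere.

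\medskip
Every sequence of rescalings at $p$ therefore has a subsequence converging to the round shrinking cylinder, which proves the corollary.
\end{proof}

\end{document}
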